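\documentclass[11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\s}{\mathfrak{s}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\noarg}{\,\_\,}
\DeclareMathOperator{\LAT}{LAT}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Mag}{Mag}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\spn}{span}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Note}[Theorem]{Note}
\newtheorem{Remark}[Theorem]{Remark}

\title{Free Lie Admissible Triple Algebras:\\ A Short Proof of the Basis Theorem}
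\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The vector fields on a symmetric space, multiplied by the canonical connection, form a Lie admissible triple algebra. Munthe-Kaas and Stava showed that the free algebra of this type has a basis made of non-planar rooted trees and Hall triple brackets. We give a short proof of their theorem, for any set of generators and any field of characteristic zero. A filtration shows that the proposed basis spans. It is linearly independent because, for suitable polynomial vector fields, its values at one point are nonzero multiples of distinct Hall polynomials. The proof also shows that the two defining identities imply every identity shared by the connection algebras of all locally symmetric spaces.
\end{abstract}

\noindent\textit{Key words:} Lie admissible triple algebra; connection algebra; Hall set; elementary differential

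\noindent\textit{2020 Mathematics Subject Classification:} 17A50; 17B01; 17D25; 53C05; 53C35

\section{Introduction}

An affine connection is a bilinear product on vector fields, and conditions on its torsion and curvature become identities for this product. Euclidean spaces lead to pre-Lie algebras and Lie groups lead to post-Lie algebras. Bases of the corresponding free algebras index the series used to analyse numerical integrators. For pre-Lie algebras a basis is given by non-planar rooted trees \cite{CL,DL}, and for post-Lie algebras by Lie monomials in planar rooted trees \cite{MKL,Vallette}.

Symmetric spaces lead to Lie admissible triple (LAT) algebras, which occur in the theory of integrable systems as G-algebras \cite{GS}. Munthe-Kaas and Stava found a basis of the free LAT algebra in \cite[Theorem~3.6]{MKS}. Their proof occupies four sections and two appendices. It develops a rewriting algorithm for Lie triple systems, a new basis of the tensor algebra (the OSBB-words) with an order on it, and two new bases of the free non-associative algebra. It then identifies the defining ideal with the kernel of a composite of two projections. Stava \cite{Stava} extended the theorem to reductive homogeneous spaces, again using OSBB-words. We know of no other proof.

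The proof in this article needs none of these constructions. The main difficulty is linear independence, and we settle it in an example. We take polynomial vector fields on the group of units of a truncated free associative algebra, with the torsion free connection of Cartan and Schouten \cite{CS}. There the triple bracket is a multiple of the pointwise double commutator, and the symmetrised covariant derivatives of a vector field at the identity can be chosen freely. We choose them so that every tree takes its own letter as its value. The values of the basis elements are then Hall polynomials in these letters, up to nonzero factors.

Several of the ingredients are known. Testing trees on specially built polynomial vector fields is Butcher's method for proving that elementary differentials are independent, see \cite{Butcher} and \cite[Section~4.2]{MMMV}. The use of symmetrised covariant derivatives in place of Taylor coefficients is classical in the theory of natural operators, see for instance \cite{JM}. Our spanning argument is modelled on the easy half of the Poincar\'e--Birkhoff--Witt theorem. What we add is the choice of the example and of the vector fields, and the observation that the Hall triple set of \cite{MKS} is the odd part of an ordinary Hall set. The proof quotes only the Hall basis theorem for free Lie algebras and Jacobson's embedding of a Lie triple system in a Lie algebra.

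Section~\ref{sec:LAT} recalls the identities, and Section~\ref{sec:free} states the result as Theorem~\ref{th:main}. Section~\ref{sec:Hall} treats Hall triple sets and Section~\ref{sec:model} treats the example. The theorem is proved in Section~\ref{sec:proof}, and Section~\ref{sec:cons} records two consequences.

\section{The connection algebra of a symmetric space}\label{sec:LAT}

All vector spaces are over a field $K$ of characteristic zero, as the symmetrisation in the statement of the theorem requires. Let $(\A,\rhd)$ be an algebra and write $L_xy=x\rhd y$. The \emph{triple bracket} of $\A$ is
\begin{equation}\label{eq:triple}
 [x,y,z]=\bigl(L_xL_y-L_yL_x-L_{x\rhd y-y\rhd x}\bigr)z .
\end{equation}

\begin{Definition}[LAT]
The algebra $\A$ is a \emph{Lie admissible triple algebra} if, for all $x,y,z,w\in\A$,
\begin{gather}
 [x,y,z]+[y,z,x]+[z,x,y]=0,\label{eq:LAT1}\\
 L_w[x,y,z]=[L_wx,y,z]+[x,L_wy,z]+[x,y,L_wz].\label{eq:LAT2}
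\end{gather}
\end{Definition}

If $X\rhd Y=\nabla_XY$ for a torsion free connection, then \eqref{eq:triple} is the curvature and \eqref{eq:LAT1} is the first Bianchi identity. Equation \eqref{eq:LAT2} says that the curvature is parallel, that is, that the manifold is locally symmetric.

A \emph{Lie triple system} is a vector space with a trilinear bracket which is skew in its first two arguments, satisfies \eqref{eq:LAT1}, and has every map $[x,y,\noarg]$ as a derivation.

\begin{Lemma}\label{lem:LTS}
An LAT algebra is a Lie triple system under its triple bracket.
\end{Lemma}

\begin{proof}
Skew symmetry is clear from \eqref{eq:triple}. The derivations of a trilinear operation form a Lie algebra. By \eqref{eq:LAT2} it contains all $L_w$, so by \eqref{eq:triple} it contains all $[x,y,\noarg]$.
\end{proof}

\section{Trees, brackets and the free Lie admissible triple algebra}\label{sec:free}

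Let $\Alg(\C)$ be the free non-associative algebra on a set $\C$ of \emph{colours}, and let $\I$ be the ideal generated by all instances of \eqref{eq:LAT1} and \eqref{eq:LAT2}. The free LAT algebra is $\LAT(\C)=\Alg(\C)/\I$. Since the identities are multilinear, it is graded, with the colours in degree one.

\subsection{Words acting on an algebra}

As in the D-algebra of \cite{MKW}, tensor words act on any algebra $\A$. The empty word acts as the identity, and
\begin{equation}\label{eq:word}
 (x_0\cdot x_1\cdots x_k)\rhd y
 =x_0\rhd\bigl((x_1\cdots x_k)\rhd y\bigr)
 -\sum_{i=1}^k\bigl(x_1\cdots(x_0\rhd x_i)\cdots x_k\bigr)\rhd y .
\end{equation}
For vector fields this is the usual recursion for higher covariant derivatives. We put
\[
 \s(x_1\cdots x_k)\rhd y=\frac1{k!}\sum_{\sigma}\bigl(x_{\sigma(1)}\cdots x_{\sigma(k)}\bigr)\rhd y,
\]
where $\sigma$ runs over all permutations. These operations are multilinear and are built from $\rhd$ alone, so they commute with algebra homomorphisms.

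\subsection{Hall triple sets}

Let $\Mag_3(X)$ be the set of formal iterated triple brackets in the letters of a set $X$, the letters themselves included.

\begin{Definition}[Hall triple set]
A \emph{Hall triple set} over $X$ is a totally ordered set $H=H(X)$ with $X\subset H\subset\Mag_3(X)$ such that
\begin{enumerate}\itemsep=0pt
\item[(H1)] $[u,v,w]\in H$ if and only if $u,v,w\in H$, $u>v\le w$, and either $u\in X$ or $u=[u_1,u_2,u_3]$ with $u_3\le v$;
\item[(H2)] $[u,v,w]>w$ whenever $[u,v,w]\in H$.
\end{enumerate}
\end{Definition}

In \cite[Definition~4.1]{MKS} the order must increase with the number of letters. This implies (H2), so every order allowed there is allowed here.

\subsection{The basis}

We consider formal expressions of two kinds, defined together by recursion:
\begin{itemize}\itemsep=0pt
\item a \emph{tree} $\langle b_1,\dots,b_k;c\rangle$ consists of a root $c\in\C$ and a multiset of $k\ge0$ expressions $b_1,\dots,b_k$;
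\item a \emph{bracket} $[u,v,w]$ consists of an ordered triple of expressions.
\end{itemize}
We call $b_1,\dots,b_k$, respectively $u,v,w$, the \emph{constituents}. The \emph{degree} of an expression is the number of occurrences of colours in it. Its \emph{value}, in $\Alg(\C)$ or in $\LAT(\C)$, is obtained by reading each tree as $\s(b_1\cdots b_k)\rhd c$ and each bracket as \eqref{eq:triple}. Define sets of expressions $S$ and $\B$ by
\begin{equation}\label{eq:B}
 \B=H(S),\qquad S=\{\langle b_1,\dots,b_k;c\rangle\mid b_1,\dots,b_k\in\B,\ c\in\C,\ k\ge0\}.
\end{equation}
Constituents have smaller degree than the expression they belong to, so \eqref{eq:B} builds both sets degree by degree. The only choice involved is the order.

\begin{Theorem}[Munthe-Kaas and Stava]\label{th:main}
The values of the expressions in $\B$ are distinct and form a basis of $\LAT(\C)$.
\end{Theorem}

In particular, each expression in $\B$ may be identified with its value in $\Alg(\C)$. Then $\B$ becomes the smallest subset of $\Alg(\C)$ satisfying \eqref{eq:B}, which is the formulation in \cite{MKS}.

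For a single colour $c$, with $\B$ ordered by degree, the basis begins with
\[
 c,\qquad c\rhd c,\qquad (c\rhd c)\rhd c,\qquad (c\cdot c)\rhd c .
\]
In degree four there are four trees and the bracket $[c\rhd c,c,c]$.

\section{Hall triple sets as odd parts of Hall sets}\label{sec:Hall}

Let $\Mag(X)$ be the free magma on $X$, with product $(x,y)$. The \emph{length} of an element is its number of letters. We realise the free Lie algebra $\Lie(X)$ in the usual way, as the Lie subalgebra generated by $X$ in the free associative algebra $K\langle X\rangle$. Reading products as commutators gives a map $\Mag(X)\to\Lie(X)$, $x\mapsto\bar x$. The following two classical results will be used.

\begin{Theorem}[Hall bases, {\cite[Theorem~4.9]{Reutenauer}}]\label{th:Hall}
Let $G$ be a totally ordered set with $X\subset G\subset\Mag(X)$ such that
\begin{enumerate}\itemsep=0pt
\item[\rm(a)] $(x,y)\in G$ if and only if $x,y\in G$, $x>y$, and either $x\in X$ or $x=(x_1,x_2)$ with $x_2\le y$;
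\item[\rm(b)] $(x,y)>y$ whenever $(x,y)\in G$.
\end{enumerate}
Then the family $(\bar x)_{x\in G}$ is a basis of $\Lie(X)$.
\end{Theorem}

Our order is the reverse of the one in \cite{Reutenauer}. In contrast to Hall's original theorem \cite{Hall}, it need not be compatible with length, and we shall use this freedom.

\begin{Theorem}[Jacobson \cite{Jacobson}, see also \cite{Smirnov}]\label{th:Jacobson}
Every Lie triple system is a subspace of a Lie algebra in such a way that $[x,y,z]=[[x,y],z]$.
\end{Theorem}

We regard $\Mag_3(X)$ as a subset of $\Mag(X)$ by setting $[u,v,w]=((u,v),w)$. All its elements have odd length.

\begin{Proposition}\label{prop:Hall}
Let $H$ be a Hall triple set over $X$.
\begin{enumerate}\itemsep=0pt
\item[\rm(i)] The family $(\bar x)_{x\in H}$ is a basis of the part of $\Lie(X)$ of odd length.
\item[\rm(ii)] For any map from $X$ to a Lie triple system, the span of the resulting values of the elements of $H$ is closed under the triple bracket.
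\end{enumerate}
\end{Proposition}

\begin{proof}
Extend the order of $H$ to $\Mag(X)$ by placing all other elements above $H$ and ordering them by length, with ties broken arbitrarily. Starting from $X$, define $G$ by rule (a). Then (b) holds. Indeed, if $(x,y)\in H$ this is (H2), and otherwise $(x,y)$ lies above all of $H$ and above all shorter elements. By Theorem~\ref{th:Hall}, part (i) follows once we show that $H$ is the set of elements of $G$ of odd length.

For $u,v,w\in G\cap H$ we have
\begin{equation}\label{eq:GH}
 ((u,v),w)\in G\iff [u,v,w]\in H .
\end{equation}
To see this, note that $(u,v)>w$ is automatic, since $(u,v)$ has even length and so lies outside $H$. The remaining conditions in (a) are $v\le w$ and $(u,v)\in G$, and together they are (H1). Induction on length now gives $H\subset G$.

Conversely, let $(x,w)\in G$ have odd length, and assume that the shorter elements of $G$ of odd length lie in $H$. One of $x,w$ has odd length and lies in $H$. The other has even length and is therefore the larger. Since $x>w$, we get $w\in H$, and $x=(u,v)$ has even length, with $u,v\in G$ and $v\le w$. This inequality forces $v\in H$. Hence $u$ has odd length and $u\in H$. By \eqref{eq:GH}, $(x,w)\in H$.

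For (ii), embed the Lie triple system in a Lie algebra by Theorem~\ref{th:Jacobson}, and extend the given map to a homomorphism on $\Lie(X)$. By (i), the span in question is the image of the odd part of $\Lie(X)$, which is closed under $[[\noarg,\noarg],\noarg]$.
\end{proof}

\section{Polynomial vector fields: a test algebra}\label{sec:model}

Let $R$ be a finite-dimensional associative algebra with unit $1$. Let $\Ocal$ be the algebra of polynomial functions $R\to K$, and let $\Pcal=\Ocal\otimes R$ be the space of polynomial maps $R\to R$. Elements of $R$ are viewed as constant maps. Products in $\Pcal$ are pointwise, and $\ad_fh=[f,h]=fh-hf$. For $f\in\Pcal$, define a derivation $\partial_f$ of $\Ocal$ and of $\Pcal$ by
\[
 (\partial_fh)(p)=dh_p\bigl(pf(p)\bigr),\qquad p\in R,
\]
where $dh_p$ is the differential of $h$ at $p$. We give $\Pcal$ the product
\begin{equation}\label{eq:product}
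 f\rhd h=\partial_fh+\tfrac12[f,h].
\end{equation}

\begin{Lemma}\label{lem:model}
$(\Pcal,\rhd)$ is an LAT algebra, with triple bracket $[f,g,h]=-\frac14[[f,g],h]$.
\end{Lemma}

\begin{proof}
Put $w=f\rhd g-g\rhd f=\partial_fg-\partial_gf+[f,g]$. We have
\[
 (\partial_f\partial_gh)(p)=d^2h_p\bigl(pf(p),pg(p)\bigr)+dh_p\bigl(p\,(fg+\partial_fg)(p)\bigr),
\]
and $d^2h_p$ is symmetric, so $[\partial_f,\partial_g]=\partial_w$. Since also $[\partial_f,\ad_g]=\ad_{\partial_fg}$, we get
\[
 [L_f,L_g]=\partial_w+\tfrac12\ad_{\partial_fg-\partial_gf}+\tfrac14\ad_{[f,g]}=L_w-\tfrac14\ad_{[f,g]} .
\]
This is the stated formula. Now \eqref{eq:LAT1} is the Jacobi identity, and \eqref{eq:LAT2} holds because every $L_f=\partial_f+\frac12\ad_f$ is a derivation of the commutator.
\end{proof}

\begin{Note}\label{note:CS}
For $K=\mathbb R$, the map $f$ represents the vector field $p\mapsto pf(p)$ on the group of units of $R$. The product \eqref{eq:product} is then the $(0)$-connection of \cite{CS}, which is torsion free and has parallel curvature. Versions of Lemma~\ref{lem:model} for general post-Lie algebras appear in \cite{MKL} and \cite[Section~8]{MKS}.
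\end{Note}

\begin{Proposition}\label{prop:jet}
For $0\le k\le N$, let $T_k\colon R^k\to R$ be a symmetric $k$-linear map, so that $T_0$ is an element of $R$. There exists $h\in\Pcal$ such that
\[
 \bigl(\s(f_1\cdots f_k)\rhd h\bigr)(1)=T_k\bigl(f_1(1),\dots,f_k(1)\bigr)
\]
for all $k\le N$ and all $f_1,\dots,f_k\in\Pcal$.
\end{Proposition}

\begin{proof}
\textit{Step $1$.} We reduce to constant maps $f_i$. For $\varphi\in\Ocal$ we have
\[
 (\varphi f)\rhd h=\varphi\,(f\rhd h),\qquad f\rhd(\varphi h)=\varphi\,(f\rhd h)+(\partial_f\varphi)h .
\]
By induction on $k$, it follows that $(f_1\cdots f_k)\rhd h$ is $\Ocal$-linear in each $f_i$. Indeed, the right side of \eqref{eq:word} is $\Ocal$-linear in $x_0$ term by term. Replacing $x_i$ by $\varphi x_i$, for $i\ge1$, produces the extra term $(\partial_{x_0}\varphi)\bigl((x_1\cdots x_k)\rhd y\bigr)$ twice, with opposite signs.

Now $f_i-f_i(1)$ is a sum of terms $\varphi r$ with $r\in R$ and $\varphi(1)=0$. We may therefore replace each $f_i$ by the constant $f_i(1)$. Both sides of the desired equation are then symmetric and multilinear on $R^k$, so by polarisation we may take all $f_i$ equal to one constant $v$. As $v\rhd v=0$, equation \eqref{eq:word} gives $(v\cdots v)\rhd h=L_v^kh$. It remains to solve
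\begin{equation}\label{eq:jet}
 \bigl(L_v^kh\bigr)(1)=T_k(v,\dots,v)\qquad\text{for all }v\in R,\quad 0\le k\le N .
\end{equation}

\textit{Step $2$.} For any $q\in\Pcal$ we have
\[
 (L_vq)(p)=dq_p(v)+dq_p\bigl((p-1)v\bigr)+\tfrac12[v,q(p)].
\]
Grade $\Pcal$ by degree in the variable $p-1$. The first term lowers the degree by one, and the other two preserve it. So if $q(p)=Q(p-1)$ with $Q$ homogeneous of degree $k$, then
\[
 \bigl(L_v^jq\bigr)(1)=0\quad\text{for }j<k,\qquad \bigl(L_v^kq\bigr)(1)=k!\,Q(v).
\]
Suppose that $h$ satisfies \eqref{eq:jet} for the indices below $k$; for $k=0$ take $h=0$. Since $L_v$ is linear in $v$, the map
\[
 Q(v)=\frac1{k!}\Bigl(T_k(v,\dots,v)-\bigl(L_v^kh\bigr)(1)\Bigr)
\]
is a homogeneous polynomial map of degree $k$. Then $h+q$ satisfies \eqref{eq:jet} for the indices up to $k$, and the proposition follows by induction.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

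Write $\A=\LAT(\C)$. When an expression is used as an element of $\A$, its value is meant.

\begin{Lemma}\label{lem:span}
The family $\B$ spans $\A$.
\end{Lemma}

\begin{proof}
\textit{Step $1$.} We show that $\A$ is spanned by the elements
\begin{equation}\label{eq:gens}
 [x,y,z]\qquad\text{and}\qquad\s(x_1\cdots x_k)\rhd c,
\end{equation}
where $x,y,z,x_i\in\A$, $c\in\C$ and $k\ge0$. Let $F_{-1}$ be the span of all triple brackets, and put
\[
 F_k=F_{k-1}+\spn\{L_{x_1}\cdots L_{x_k}c\mid x_i\in\A,\ c\in\C\},\qquad k\ge0 .
\]
Every monomial has the form $L_{x_1}\cdots L_{x_k}c$, so $\A$ is the union of the $F_k$. By \eqref{eq:LAT2} we have $L_xF_{-1}\subset F_{-1}$, and hence $L_xF_{k-1}\subset F_k$. Induction on $k$ in \eqref{eq:word} then gives
\[
 (x_1\cdots x_k)\rhd c\equiv L_{x_1}\cdots L_{x_k}c\pmod{F_{k-1}} .
\]
By \eqref{eq:triple}, exchanging two adjacent operators on the right changes that side by a term with $k-1$ operators and an element of $F_{-1}$. The right side is thus symmetric in the $x_i$ modulo $F_{k-1}$. Averaging over permutations yields
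\[
 L_{x_1}\cdots L_{x_k}c\equiv\s(x_1\cdots x_k)\rhd c\pmod{F_{k-1}} .
\]
By induction, every $F_k$ lies in the span of the elements \eqref{eq:gens}.

\textit{Step $2$.} Let $M\subset\A$ be the span of $\B=H(S)$. It is closed under triple brackets by Lemma~\ref{lem:LTS} and Proposition~\ref{prop:Hall}(ii). It is closed under $(x_1,\dots,x_k)\mapsto\s(x_1\cdots x_k)\rhd c$ by multilinearity and the definition of $S$. By Step~1, the component of $\A$ of degree $n$ is spanned by elements \eqref{eq:gens} whose arguments $x,y,z,x_i$ are homogeneous of degree less than $n$. Induction on $n$ gives $M=\A$.
\end{proof}

\begin{Lemma}\label{lem:indep}
The family $\B$ is linearly independent in $\A$.
\end{Lemma}

\begin{proof}
It suffices to treat a finite subset $\B_0\subset\B$. After enlarging it, we may assume that it contains the constituents of each of its elements. Let $S_0=S\cap\B_0$, and let $N$ bound the degrees in $\B_0$. Regard the trees in $S_0$ as letters, and apply Section~\ref{sec:model} to the finite-dimensional algebra
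\[
 R=K\langle S_0\rangle/(\text{words of length}>N).
\]
Define $e\colon\B_0\to R$ by
\[
 e(t)=t\quad\text{for }t\in S_0,\qquad e([u,v,w])=-\tfrac14[[e(u),e(v)],e(w)].
\]
Each $e(b)$ is a nonzero multiple of the image in $R$ of the Lie monomial $\bar b\in\Lie(S_0)\subset\Lie(S)$. These monomials have length at most $N$, and they are linearly independent by Proposition~\ref{prop:Hall}(i). Hence the family $(e(b))_{b\in\B_0}$ is linearly independent in $R$. Extend it to a basis of $R$.

A symmetric multilinear map may be prescribed arbitrarily on multisets of basis vectors, and a tree is determined by its root and its multiset of constituents. So for $c\in\C$ and $0\le k\le N$ there are symmetric $k$-linear maps $T^c_k\colon R^k\to R$ with
\[
 T^c_k\bigl(e(b_1),\dots,e(b_k)\bigr)=t\qquad\text{whenever }t=\langle b_1,\dots,b_k;c\rangle\in S_0 .
\]
Let $h_c\in\Pcal$ be given by Proposition~\ref{prop:jet} for $T^c_0,\dots,T^c_N$. Since $\Pcal$ is an LAT algebra, there is a homomorphism $\Phi\colon\A\to\Pcal$ with $\Phi(c)=h_c$ for all $c\in\C$. We claim that
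\begin{equation}\label{eq:eval}
 \Phi(b)(1)=e(b)\qquad\text{for all }b\in\B_0 .
\end{equation}
We use induction on the degree. For a bracket, the claim follows from the pointwise formula in Lemma~\ref{lem:model}. For a tree $t=\langle b_1,\dots,b_k;c\rangle$, including the case $k=0$, we have
\[
 \Phi(t)(1)=\bigl(\s(\Phi(b_1)\cdots\Phi(b_k))\rhd h_c\bigr)(1)=T^c_k\bigl(e(b_1),\dots,e(b_k)\bigr)=e(t).
\]
Thus the linear map $x\mapsto\Phi(x)(1)$ sends $\B_0$ to a linearly independent family.
\end{proof}

Lemmas~\ref{lem:span} and~\ref{lem:indep} together prove Theorem~\ref{th:main}.

\section{Identities and dimensions}\label{sec:cons}

Since independence was proved with vector fields, the proof also shows that the definition of an LAT algebra omits no identity.

\begin{Corollary}
Let $K=\mathbb R$ and $x\in\Alg(\C)$. Then $x\in\I$ if and only if $x$ vanishes whenever the colours are replaced by vector fields on a locally symmetric space and $\rhd$ by its connection. It suffices to test Lie groups with the $(0)$-connection.
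\end{Corollary}

\begin{proof}
These connection algebras are LAT algebras, so the elements of $\I$ vanish in them. If $x\notin\I$, then by Lemma~\ref{lem:span} its class is a nontrivial linear combination of a finite set $\B_0\subset\B$. By \eqref{eq:eval}, the homomorphism $\Phi$ constructed for $\B_0$ satisfies $\Phi(x)(1)\ne0$. By Note~\ref{note:CS}, $\Phi$ is a substitution of vector fields on the group of units of $R$.
\end{proof}

\begin{Remark}
Let $\C$ have $m<\infty$ elements, and let $a(z)=\sum_n a_nz^n$ and $s(z)$ count $\B$ and $S$ by degree. Counting multisets gives the first equation below. Proposition~\ref{prop:Hall}(i) and Witt's dimension formula \cite{Reutenauer} give the second, in which $\mu$ is the M\"obius function:
\[
 s(z)=mz\prod_{n\ge1}(1-z^n)^{-a_n},\qquad
 a(z)=\sum_{\ell\ \mathrm{odd}}\frac1\ell\sum_{d\mid\ell}\mu(d)\,s\bigl(z^d\bigr)^{\ell/d}.
\]
For $m=1$ the numbers of trees are $1,1,2,4,10,25,68,189,\dots$, and the dimensions $a_n$ are $1,1,2,5,13,34,96,273,\dots$. The first seven dimensions agree with the list in \cite{MKS}, where the eighth is printed as $263$. In degree eight the terms $\ell=1,3,5,7$ contribute $189+69+14+1=273$.
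\end{Remark}

\begin{thebibliography}{99}
\footnotesize\itemsep=0pt

\bibitem{Butcher}
Butcher J.C., Numerical methods for ordinary differential equations, 2nd ed., Wiley, Chichester, 2008.

\bibitem{CS}
Cartan \'E., Schouten J.A., On the geometry of the group-manifold of simple and semi-simple groups, \textit{Proc. Akad. Wetensch. Amsterdam} \textbf{29} (1926), 803--815.

\bibitem{CL}
Chapoton F., Livernet M., Pre-Lie algebras and the rooted trees operad, \textit{Int. Math. Res. Not.} \textbf{2001} (2001), 395--408.

\bibitem{DL}
Dzhumadil'daev A., L\"ofwall C., Trees, free right-symmetric algebras, free Novikov algebras and identities, \textit{Homology Homotopy Appl.} \textbf{4} (2002), 165--190.

\bibitem{GS}
Golubchik I.Z., Sokolov V.V., Generalized operator Yang--Baxter equations, integrable ODEs and nonassociative algebras, \textit{J.~Nonlinear Math. Phys.} \textbf{7} (2000), 184--197.

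\bibitem{Hall}
Hall M., A basis for free Lie rings and higher commutators in free groups, \textit{Proc. Amer. Math. Soc.} \textbf{1} (1950), 575--581.

\bibitem{Jacobson}
Jacobson N., General representation theory of Jordan algebras, \textit{Trans. Amer. Math. Soc.} \textbf{70} (1951), 509--530.

\bibitem{JM}
Jany\v{s}ka J., Markl M., Combinatorial differential geometry and ideal Bianchi--Ricci identities, arXiv:0809.1158.

\bibitem{MMMV}
McLachlan R.I., Modin K., Munthe-Kaas H., Verdier O., B-series methods are exactly the affine equivariant methods, \textit{Numer. Math.} \textbf{133} (2016), 599--622, arXiv:1409.1019.

\bibitem{MKL}
Munthe-Kaas H.Z., Lundervold A., On post-Lie algebras, Lie--Butcher series and moving frames, \textit{Found. Comput. Math.} \textbf{13} (2013), 583--613, arXiv:1203.4738.

\bibitem{MKS}
Munthe-Kaas H.Z., Stava J., Lie admissible triple algebras: the connection algebra of symmetric spaces, \textit{SIGMA} \textbf{20} (2024), 068, 28~pages, arXiv:2306.15582.

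\bibitem{MKW}
Munthe-Kaas H.Z., Wright W.M., On the Hopf algebraic structure of Lie group integrators, \textit{Found. Comput. Math.} \textbf{8} (2008), 227--257.

\bibitem{Reutenauer}
Reutenauer C., Free Lie algebras, \textit{London Math. Soc. Monogr. (N.S.)}, Vol.~7, Oxford University Press, New York, 1993.

\bibitem{Smirnov}
Smirnov O., Imbedding of Lie triple systems into Lie algebras, arXiv:0906.1170.

\bibitem{Stava}
Stava J., The connection algebra of reductive homogeneous spaces, arXiv:2310.08310.

\bibitem{Vallette}
Vallette B., Homology of generalized partition posets, \textit{J.~Pure Appl. Algebra} \textbf{208} (2007), 699--725, arXiv:math/0405312.

\end{thebibliography}

\end{document}
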